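\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}

\title[The skew Littlewood-Richardson rule from a determinant]
  {The skew Littlewood-Richardson rule\\ from a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We prove the skew Littlewood-Richardson rule of Lam, Lauve, and Sottile by row and column
 operations on the Jacobi-Trudi matrix.
 The proof uses neither Hopf algebras nor skewing operators, and it does not assume the
 classical Littlewood-Richardson rule.
\end{abstract}
\maketitle

Lam, Lauve, and Sottile~\cite[Thm.~6]{LLS} expanded the product of two skew Schur functions as a
signed sum of skew Schur functions, settling a conjecture of Assaf and McNamara~\cite{AM}.
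Their proof specializes an identity for dual Hopf algebras, using the self-duality and the
antipode of the ring of symmetric functions, and then interprets a sum of products of three
Littlewood-Richardson coefficients.
Briand, McNamara, Orellana, and Rosas~\cite{BMOR} gave a second proof, which combines the
classical Littlewood-Richardson rule with a commutation relation for multiplication and skewing
operators, derived from the Cauchy identities.

We show that the rule comes from a cancellation in the entries of the Jacobi-Trudi matrix.
Adding a horizontal strip to the outer shape replaces each entry by a series, and removing a
vertical strip from the inner shape undoes this in every column but the last.
We first carry out this computation, then iterate it and extract one coefficient, and finally
read that coefficient as a number of tableaux.
The results we quote are the Jacobi-Trudi and bialternant formulas and two basic facts about
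Knuth equivalence.

\section{A determinantal formula}\label{sec:det}

Our notation for partitions and symmetric functions is that of~\cite[Ch.~I]{Mac}, and all
tableaux are semistandard.
The skew Schur function $s_{\mu/\lambda}$ is the generating function for tableaux of shape
$\mu/\lambda$, and is zero unless $\lambda\subseteq\mu$.
Put $h_k=0$ for $k<0$ and $H(t)=\sum_{k\geq0}h_kt^k$.
For partitions $\lambda,\mu$ with at most $n$ parts, the \emph{Jacobi-Trudi formula}
\cite[Thm.~7.16.1]{Sta} is
\begin{equation}\label{eq:JT}
  s_{\mu/\lambda}\ =\ \det\bigl(h_{a_i-b_j}\bigr)_{i,j=1}^n\,,
  \qquad\text{where }\ a_i=\mu_i-i\ \text{ and }\ b_j=\lambda_j-j\,.
\end{equation}
(If some $\mu_r<\lambda_r$, then the entries with $i\geq r\geq j$ vanish and both sides are zero.)

\begin{lemma}\label{lem:strip}
 For any partitions $\lambda$ and $\mu$,
 \begin{equation}\label{eq:strip}
   s_{\mu/\lambda}\cdot H(t)\ =\
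   \sum t^{|\mu^+/\mu|}\,(-t)^{|\lambda/\lambda^-|}\; s_{\mu^+/\lambda^-}\,,
 \end{equation}
 where $\mu^+/\mu$ runs over horizontal strips and $\lambda/\lambda^-$ over vertical strips.
\end{lemma}

\begin{proof}
 Choose $n$ with $\lambda_n=\mu_n=0$.
 For $k\in\mathbb Z$, set $g_k=\sum_{r\geq0}h_{k+r}\,t^r$.
 Then $g_0=H(t)$ and
 \begin{equation}\label{eq:g}
   g_k-t^d g_{k+d}\ =\ \sum_{0\leq r<d}h_{k+r}\,t^r \qquad (d\geq1)\,.
 \end{equation}

 The horizontal strips are given by $\mu^+=\mu+(r_1,\dotsc,r_n)$, where $r_1\geq0$ and
 $0\leq r_i<d_i:=a_{i-1}-a_i$ for $i>1$.
 These ranges are independent, so we may sum~\eqref{eq:JT} one row at a time.
 By~\eqref{eq:g}, $\sum t^{|\mu^+/\mu|}s_{\mu^+/\lambda}$ is the determinant with entries
 $g_{a_1-b_j}$ in row $1$ and $g_{a_i-b_j}-t^{d_i}g_{a_{i-1}-b_j}$ in row $i>1$.
 Adding $t^{d_i}$ times row $i{-}1$ to row $i$, for $i=2,\dotsc,n$ in turn, gives
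 \begin{equation}\label{eq:rows}
   \sum_{\mu^+} t^{|\mu^+/\mu|}\,s_{\mu^+/\lambda}\ =\ \det\bigl(g_{a_i-b_j}\bigr)\,.
 \end{equation}

 The vertical strips are given by the partitions $\lambda^-=\lambda-\epsilon$, where
 $\epsilon\in\{0,1\}^n$ and $\epsilon_n=0$.
 By~\eqref{eq:rows} with $\lambda^-$ in place of $\lambda$, the right side of~\eqref{eq:strip} is
 \[
   \sum_{\epsilon}(-t)^{\epsilon_1+\dotsb+\epsilon_{n-1}}
   \det\bigl(g_{a_i-b_j+\epsilon_j}\bigr)\,.
 \]
 We may include those $\epsilon$ for which $\lambda-\epsilon$ is not a partition.
 Indeed, such an $\epsilon$ has $(\epsilon_j,\epsilon_{j+1})=(1,0)$ for some $j$ with
 $\lambda_j=\lambda_{j+1}$, and then columns $j$ and $j{+}1$ coincide.
 Summing one column at a time yields a single determinant, with entries
 \[
   g_{a_i-b_j}-t\,g_{a_i-b_j+1}\ =\ h_{a_i-b_j}
 \]
 in column $j<n$ and $g_{a_i-b_n}$ in column $n$.
 Since $a_n=b_n<b_j$ for $j<n$, its last row is $(0,\dotsc,0,g_0)$.
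 Expanding along this row gives $s_{\mu/\lambda}\cdot H(t)$, by~\eqref{eq:JT}.
\end{proof}

For example, when $\mu/\lambda=21/1$ and $n=3$, the two summations are
\[
 \begin{vmatrix} h_1&h_3&h_4\\ 0&h_1&h_2\\ 0&0&1\end{vmatrix}
 \ \longrightarrow\
 \begin{vmatrix} g_1&g_3&g_4\\ g_{-1}&g_1&g_2\\ g_{-3}&g_{-1}&g_0\end{vmatrix}
 \ \longrightarrow\
 \begin{vmatrix} h_1&h_3&g_4\\ 0&h_1&g_2\\ 0&0&H(t)\end{vmatrix}\,.
\]

\begin{remark}
 Lemma~\ref{lem:strip} is the skew Pieri rule~\cite[Thm.~3.2]{AM}.
 It is proved there by a sign-reversing involution and, in an appendix by Lam, by skewing
 operators.
 Deducing the ordinary Pieri rules from determinants is classical;
 see~\cite{Gri} for a general treatment.
\end{remark}

\section{Application to products of skew Schur functions}\label{sec:product}

Let $y=(y_1,\dotsc,y_m)$ be new variables and put $\delta=(m{-}1,\dotsc,1,0)$.
The Schur polynomials $s_\nu(y)$, for $\nu$ with at most $m$ parts, are a basis of the symmetric
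polynomials in $y$.
The \emph{bialternant formula}~\cite[Thm.~7.15.1]{Sta} is
\[
   A_\emptyset\cdot s_\nu(y)\ =\ A_\nu\,,
   \qquad\text{where }\ A_\nu\ =\ \det\bigl(y_i^{\,\nu_j+m-j}\bigr)_{i,j=1}^m\,.
\]
For $f$ symmetric in $y$, write $[s_\tau]f$ for the coefficient of $s_\tau(y)$ in $f$.
This is also the coefficient of $y^{\tau+\delta}$ in $A_\emptyset f$, because $y^{\nu+\delta}$ is
the only term of $A_\nu$ with strictly decreasing exponents.

\begin{theorem}[Algebraic form of the rule]\label{th:alg}
 Let $\lambda,\mu,\sigma,\tau$ be partitions, where $\sigma$ and $\tau$ have at most $m$ parts.
 Summing over $\lambda^-\subseteq\lambda$ and $\mu^+\supseteq\mu$, we have
 \[
   s_{\mu/\lambda}\cdot s_{\tau/\sigma}\ =\
   \sum_{\lambda^-\!,\,\mu^+}(-1)^{|\lambda/\lambda^-|}\;
   [s_\tau]\Bigl(s_{(\lambda/\lambda^-)'}(y)\,s_{\mu^+/\mu}(y)\,s_\sigma(y)\Bigr)\;
   s_{\mu^+/\lambda^-}\,.
 \]
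\end{theorem}

\begin{proof}
 Apply Lemma~\ref{lem:strip} with $t=y_1,\dotsc,y_m$ in succession.
 This adds $m$ horizontal strips to $\mu$, and filling the $k$th with the letter $k$ produces
 each tableau of shape $\mu^+/\mu$ on $\{1,\dotsc,m\}$ exactly once.
 It also removes $m$ vertical strips from $\lambda$, and filling the $k$th with $m{+}1{-}k$ and
 transposing does the same for the shape $(\lambda/\lambda^-)'$.
 As skew Schur polynomials are symmetric, the reversal of the letters has no effect, and so
 \begin{equation}\label{eq:series}
   s_{\mu/\lambda}\cdot\prod_{i=1}^m H(y_i)\ =\
   \sum_{\lambda^-\!,\,\mu^+}(-1)^{|\lambda/\lambda^-|}\,
   s_{(\lambda/\lambda^-)'}(y)\,s_{\mu^+/\mu}(y)\; s_{\mu^+/\lambda^-}\,.
 \end{equation}
 This sum is finite in each degree in $y$.
 Multiply both sides by $s_\sigma(y)$ and apply $[s_\tau]$.
 The right side becomes the sum in the theorem.
 For the left side, note that
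 \[
   A_\emptyset\, s_\sigma(y)\prod_{i=1}^m H(y_i)\ =\
   \det\bigl(y_i^{\,\sigma_j+m-j}H(y_i)\bigr)\,.
 \]
 Row $i$ involves only $y_i$, so the coefficient of $y^{\tau+\delta}$ is
 $\det(h_{\tau_i-i-\sigma_j+j})=s_{\tau/\sigma}$.
\end{proof}

\begin{remark}
 Formula~\eqref{eq:series} is a rearranged form of the skew Cauchy
 identity~\cite[I.5, Ex.~26]{Mac}, whose operator form underlies the proof in~\cite{BMOR}.
 Warnaar~\cite{War} obtained skew Pieri rules for Hall-Littlewood and Macdonald polynomials from
 a related generating function identity.
 Here the deduction runs the other way, starting from the Pieri case.
\end{remark}

\section{Skew Littlewood-Richardson rule}\label{sec:rule}

Identify a tableau with its word, read along rows from left to right, beginning with the bottom
row.
\emph{Knuth equivalence} $\equiv_K$ is the congruence on words generated by
\begin{equation}\label{eq:Knuth}
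  acb\ \equiv_K\ cab\quad(a\leq b<c)
  \qquad\text{and}\qquad
  bac\ \equiv_K\ bca\quad(a<b\leq c)\,.
\end{equation}
The \emph{plactic algebra} $\mathcal P$ is the $\mathbb Q$-algebra whose basis is the set of
Knuth classes of words on $\{1,\dotsc,m\}$, multiplied by concatenation.
Let $\bs_D\in\mathcal P$ be the sum of all tableaux of skew shape $D$, and put $\bh_r=\bs_{(r)}$.
We need two facts from the theory of row insertion~\cite[\S\S2.1--2.2]{Fu}.
\begin{enumerate}
 \item[(a)] Each Knuth class contains exactly one tableau of partition shape.
 \item[(b)] For a partition $\nu$, we have $\bs_\nu\,\bh_r=\sum\bs_{\nu^+}$, where $\nu^+/\nu$
   runs over horizontal strips of size $r$.
\end{enumerate}

The next lemma is the classical Littlewood-Richardson rule in Sch\"utzenberger's form.
Both~\cite{LLS} and~\cite{BMOR} quote the classical rule, and a reader who grants it may pass to
Theorem~\ref{th:main}.
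The proof we include follows the plactic method of Lascoux and Sch\"utzenberger~\cite{LS};
for the device of splitting the alphabet, compare~\cite{PR} and~\cite[\S5.1]{Fu}.

\begin{lemma}\label{lem:count}
 Let $D$ be a skew shape and $T$ a tableau of partition shape $\tau$ with entries at most $m$.
 Then $[s_\tau]\,s_D(y)$ is the number of tableaux of shape $D$ that are Knuth-equivalent to $T$.
\end{lemma}

\begin{proof}
 Let $\mathcal B\subseteq\mathcal P$ be the subalgebra generated by the $\bh_r$.
 By~(b), $\bh_{\alpha_1}\dotsb\bh_{\alpha_k}=\sum_\nu K_{\nu\alpha}\,\bs_\nu$, where
 $K_{\nu\alpha}$ counts tableaux of shape $\nu$ and content $\alpha$.
 The matrix $(K_{\nu\alpha})$ indexed by partitions of a given size is unitriangular, so
 $\mathcal B$ is the span of the $\bs_\nu$.

 We claim that $\bs_D\in\mathcal B$.
 Write $D=\nu/\kappa$, and adjoin letters $z_1<\dotsb<z_l<1$, where $l$ is the number of parts of
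 $\nu$.
 Letting the new letters commute with everything defines a homomorphism from the plactic algebra
 of the larger alphabet to $\mathcal P[z_1,\dotsc,z_l]$.
 Indeed, if a relation~\eqref{eq:Knuth} involves a new letter then $a$ is new, and the relation
 only moves $a$.
 The sums of all tableaux of shapes $(r)$ and $\nu$ on the larger alphabet are sent to
 \[
    \sum_{i=0}^r h_i(z)\,\bh_{r-i}
    \qquad\text{and}\qquad
    \sum_{\rho\subseteq\nu}s_\rho(z)\,\bs_{\nu/\rho}\,.
 \]
 Elements of the first kind lie in $\mathcal B[z]$.
 By the previous paragraph, applied to the larger alphabet, the second is a polynomial in these,
 so it also lies in $\mathcal B[z]$.
 The $s_\rho(z)$ are linearly independent, and thus each $\bs_{\nu/\rho}$ lies in $\mathcal B$.

 Hence $\bs_D=\sum N_\pi\,\bs_\pi$ for some numbers $N_\pi$, indexed by partitions with at most
 $m$ parts.
 By~(a), the coefficient of the class of $T$ in $\bs_D$ is $N_\tau$.
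 Sending each letter $i$ to $y_i$ shows that $N_\tau=[s_\tau]\,s_D(y)$.
\end{proof}

For skew shapes $D$ and $E$, let $D*E$ be the skew shape with $D$ southwest of $E$, sharing no
row or column with it.
We use the same notation for tableaux, and write $|S|$ for the number of boxes of $S$.
The following is~\cite[Thm.~6]{LLS}.

\begin{theorem}[Skew Littlewood-Richardson rule]\label{th:main}
 For all partitions $\lambda,\mu,\sigma,\tau$ and every tableau $T$ of shape $\tau$,
 \[
   s_{\mu/\lambda}\cdot s_{\tau/\sigma}\ =\ \sum(-1)^{|S^-|}\;s_{\mu^+/\lambda^-}\,.
 \]
 Here $S^-$, $S^+$, and $S$ range over the tableaux of shapes $(\lambda/\lambda^-)'$,
 $\mu^+/\mu$, and $\sigma$, for any $\lambda^-\subseteq\lambda$ and $\mu^+\supseteq\mu$, that
 satisfy $S^-*S^+*S\equiv_K T$.
\end{theorem}

\begin{proof}
 Let $m$ exceed the entries of $T$ and the numbers of parts of $\sigma$ and $\tau$.
 The tableaux of shape $D=(\lambda/\lambda^-)'*(\mu^+/\mu)*\sigma$ are exactly those of the form
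 $S^-*S^+*S$, so the product in parentheses in Theorem~\ref{th:alg} is $s_D(y)$.
 By Lemma~\ref{lem:count}, $[s_\tau]\,s_D(y)$ counts those that are Knuth-equivalent to $T$.
 Each of them has $|S^-|=|\lambda/\lambda^-|$.
\end{proof}

\begin{remark}
 The rules in~\cite{LLS} for other families of functions rest on a formula valid in any Hopf
 algebra.
 We have not used that formula, but it too can be checked directly, without the module algebra
 structure on the dual.
 Write $\Delta(v)=\sum v_1\otimes v_2$ and let $\mathsf S$ be the antipode.
 The antipode axiom gives
 \[
   v\otimes1\ =\ \sum v_1\otimes v_2\,\mathsf S(v_3)
   \ =\ \sum\Delta(v_1)\,\bigl(1\otimes\mathsf S(v_2)\bigr)\,,
 \]
 an identity familiar from the theory of Hopf modules~\cite[\S1.9]{Mont}.
 Multiplying on the left by $\Delta(u)$ yields
 \[
   \Delta(u)\,(v\otimes1)\ =\ \sum\Delta(uv_1)\,\bigl(1\otimes\mathsf S(v_2)\bigr)\,.
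 \]
 Applying a linear functional to the second tensor factor gives~\cite[Lemma~1]{LLS}.
 For a basis $\{L_\nu\}$ with skew elements defined by
 $\Delta(L_\nu)=\sum_\kappa L_{\nu/\kappa}\otimes L_\kappa$, taking $u=L_\mu$ and
 $v=L_{\tau/\sigma}$ and comparing coefficients of $L_\lambda$ in the second factor gives the
 expansion of $L_{\mu/\lambda}\cdot L_{\tau/\sigma}$ in~\cite[Thm.~3]{LLS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM}
S.~H. Assaf and P.~R.~W. McNamara, \emph{A Pieri rule for skew shapes}, with an appendix by
T.~Lam, J. Combin. Theory Ser. A \textbf{118} (2011), 277--290.

\bibitem{BMOR}
E.~Briand, P.~R.~W. McNamara, R.~Orellana, and M.~Rosas, \emph{Commutation and normal ordering
for operators on symmetric functions}, arXiv:1509.02581.

\bibitem{Fu}
W.~Fulton, \emph{Young tableaux}, London Math. Soc. Student Texts, vol.~35, Cambridge University
Press, 1997.

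\bibitem{Gri}
D.~Grinberg, \emph{The pre-Pieri rules}, arXiv:2110.03108.

\bibitem{LLS}
T.~Lam, A.~Lauve, and F.~Sottile, \emph{Skew Littlewood-Richardson rules from Hopf algebras},
Int. Math. Res. Not. (2011), 1205--1219. Numbering as in arXiv:0908.3714.

\bibitem{LS}
A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Le mono\"{\i}de plaxique}, Noncommutative structures
in algebra and geometric combinatorics, Quad. Ricerca Sci., vol.~109, CNR, Rome, 1981, 129--156.

\bibitem{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University
Press, 1995.

\bibitem{Mont}
S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series
in Mathematics, vol.~82, Amer. Math. Soc., 1993.

\bibitem{PR}
S.~Poirier and C.~Reutenauer, \emph{Alg\`ebres de Hopf de tableaux}, Ann. Sci. Math. Qu\'ebec
\textbf{19} (1995), 79--90.

\bibitem{Sta}
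R.~P. Stanley, \emph{Enumerative combinatorics}, vol.~2, Cambridge University Press, 1999.

\bibitem{War}
S.~O. Warnaar, \emph{Remarks on the paper ``Skew Pieri rules for Hall-Littlewood functions'' by
Konvalinka and Lauve}, arXiv:1208.3978.

\end{thebibliography}

\end{document}
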